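\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The geodesic tree determines the stable sphere]{The geodesic tree determines\\ the stable sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider real Brownian motion indexed by a L\'evy tree whose nodes are dense along its branches. We prove that the labels, read in contour order, determine the tree. We then prove that, for $\alpha\in(1,2)$, the $\alpha$-stable sphere is determined by one of its geodesic trees, given as a rooted metric space with no planar order and no measure. The Brownian sphere is not covered, but we give an asymptotic version of the result for uniform quadrangulations.
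\end{abstract}

\maketitle

\section{Introduction}

A snake is a random tree carrying a random real function, the label. Travelling around the tree, one records two processes: the height $H$ and the label $Z$. The process $Z$ codes a tree of its own, and gluing this second tree along the identifications made by $H$ produces a compact metric space. When $H$ is a Brownian excursion, this space is the Brownian sphere \cite{lg13,mi}. The tree coded by $Z$ is then the tree of geodesics towards a distinguished point, and the tree coded by $H$ gives the cut locus of this point \cite{lg10}. When $H$ codes the $\alpha$-stable tree, the space is the $\alpha$-stable sphere. Archer, Carrance and M\'enard \cite{acm} introduced it as the candidate scaling limit of quadrangulations coded by heavy-tailed Galton-Watson trees.

Angel, Jacob, Kolesnik and Miermont \cite{ajkm} showed that both trees can be recovered from the marked and oriented Brownian sphere. In the other direction, one may ask whether a single geodesic tree is enough to recover a random metric. Rahman and Vir\'ag \cite{rv} raise this question for the directed landscape, which they reconstruct from all its semi-infinite geodesics. For a snake, it comes down to asking whether $Z$ determines $H$. Real labels leave much ambiguity: a real loop is compatible with many tree structures, starting with the one it codes itself. To our knowledge, the question has not been decided for any L\'evy tree with real labels. We answer it here for L\'evy trees whose nodes are dense along the branches, and for the associated spheres.

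Let $X$ be a L\'evy process with no negative jumps and Laplace exponent
\[
\psi(\lambda)=\alpha_0\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda r}-1+\lambda r)\,\pi(dr),
\]
where $\alpha_0,\beta\geq 0$ and $\int(r\wedge r^2)\,\pi(dr)<\infty$. We assume throughout that
\begin{equation}\label{eq:hyp}
\int_{(0,1)}r\,\pi(dr)=\infty
\qquad\text{and}\qquad
\liminf_{\lambda\to\infty}\lambda^{-\alpha}\psi(\lambda)>0\ \text{ for some }\alpha>1.
\end{equation}
The second condition ensures the continuity of the snake. Let $H$ be the height process of $X$, see \cite{lglj,dlg02}, and set $d_H(s,t)=H_s+H_t-2\min_{[s\wedge t,s\vee t]}H$. Given $H$, the label $Z$ is the continuous centered Gaussian process with $Z_0=0$ such that $Z_t-Z_s$ has variance $d_H(s,t)$. We denote by $\N$ the excursion measure and by $\sigma$ the length of the excursion.

Let $(t_i,\Delta_i)$ be the times and sizes of the jumps of $X$. Each jump corresponds to a node of the tree, with mass $\Delta_i$ and label $x_i=Z_{t_i}$. The visits to this node are counted by the diffuse measure $\nu_i$ on $[t_i,\infty)$ defined by
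\[
\nu_i([t_i,t])=\Delta_i\wedge\Big(X_{t_i}-\inf_{[t_i,t]}X\Big).
\]
Its total mass is $\Delta_i$. The first point of its support is $t_i$, and the last one is $t_i'=\inf\{t>t_i;\ X_t\leq X_{t_i-}\}$. Fix a smooth function $\varphi:\R\to[0,1]$, supported in $[-1,1]$, with $\varphi(0)=1$.

\begin{theo}\label{theo:labels}
There exists a deterministic sequence $\eps_n\to0$ such that the following holds $\N$-a.e. The labels $x_i$ are distinct and, for all $x\in\R$ and $0\leq s\leq t\leq\sigma$,
\begin{equation}\label{eq:nodes}
\lim_{n\to\infty}\ -\frac1{2\eps_n^2}\int_s^t\varphi''\Big(\frac{Z_u-x}{\eps_n}\Big)du=\sum_i\ind_{\{x_i=x\}}\,\nu_i([s,t]).
\end{equation}
Moreover, for Lebesgue almost every $t\in[0,\sigma]$,
\begin{equation}\label{eq:height}
H_t=\lim_{r\to0}\frac{\Card\{i;\ \Delta_i>r,\ t_i<t<t_i'\}}{\int_{(r,\infty)}u\,\pi(du)}.
\end{equation}
In particular, $H$ is $\N$-a.e.\ equal to a Borel function of $Z$.
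\end{theo}

We now describe the metric space. For $0\leq s\leq t\leq\sigma$, set
\[
d_Z(s,t)=d_Z(t,s)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\ \min_{[0,s]\cup[t,\sigma]}Z\Big).
\]
The \emph{geodesic tree} is the real tree $\cg=[0,\sigma]/\{d_Z=0\}$. Its root $\partial$ is the point where $Z$ is minimal, and its measure $m$ is the image of the Lebesgue measure. Let $D$ be the largest pseudo-distance on $[0,\sigma]$ which is bounded by $d_Z$ and vanishes on $\{d_H=0\}$. The space $\cs=[0,\sigma]/\{D=0\}$ is a quotient of $\cg$, and we endow it with the image of $m$. Since $D(s,t)\geq|Z_s-Z_t|$, the branches of $\cg$ issued from $\partial$ are mapped onto geodesics of $\cs$.

The next result does not use the planar order of $\cg$.

\begin{theo}\label{theo:sphere}
There exists a set of full $\N$-measure with the following property. For any two snakes in this set, every isometry between their geodesic trees which preserves the root and the measure passes to the quotient, and gives a measure-preserving isometry between their spaces $\cs$.
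\end{theo}

In the stable case $\psi(\lambda)=\lambda^\alpha$, $\alpha\in(1,2)$, we write $\N_1$ for the law of the snake conditioned on $\sigma=1$. Under $\N_1$, the space $\cs$ is the $\alpha$-stable sphere of \cite{acm}. In this case the measure can be forgotten too.

\begin{theo}\label{theo:stable}
Let $\psi(\lambda)=\lambda^\alpha$ with $\alpha\in(1,2)$. Under $\N$ and under $\N_1$, the process $Z$ determines $H$, and the conclusion of Theorem \ref{theo:sphere} holds for every isometry which preserves the root. In particular, the $\alpha$-stable sphere, with its measure, is a.s.\ a Borel function of the isometry class of the rooted metric space $(\cg,d_Z,\partial)$.
\end{theo}

\begin{rem}
The closest earlier result is due to Chen and Hong \cite{ch}. For one-dimensional super-Brownian motion with stable branching, they show that the spatial derivative of the local time has jumps, which are determined by the jumps of the superprocess. Formula \eqref{eq:nodes} with $s=0$ and $t=\sigma$ is a weak form of this phenomenon. It gives the masses and labels of the nodes, but not their genealogy. The new point is that \eqref{eq:nodes} holds simultaneously on all intervals of contour time, including the random intervals which code the subtrees of $\cg$. Once the nodes are located, \eqref{eq:height} is a classical way of measuring heights.
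\end{rem}

\begin{rem}
Theorem \ref{theo:labels} also holds for labels in $\R^d$, since one coordinate is enough. It allows a Brownian part in $\psi$, but it excludes $\psi(\lambda)=\lambda^2$, for which there are no nodes. We do not know whether the geodesic tree determines the Brownian sphere. Proposition \ref{prop:quad} gives a positive answer for uniform quadrangulations, by an unrelated argument which uses information that disappears in the scaling limit.
\end{rem}

Section \ref{sec:not} collects the known facts we need on L\'evy trees and snakes. The three theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:quad} deals with uniform quadrangulations. An It\^o formula used in the first proof is established in Section \ref{sec:app}.

\section{Notations}\label{sec:not}

\subsection{The exploration process}

The results of this section can be found in \cite{dlg02}, unless stated otherwise. Under $\P$, the process $X$ starts from $0$ and $\E[e^{-\lambda X_t}]=e^{t\psi(\lambda)}$. Let $I_t=\inf_{[0,t]}X$. The process $-I$ is the local time at $0$ of $X-I$, and its inverse is a subordinator with Laplace exponent $\psi^{-1}$. The processes $X-I$ and $H$ have the same zero set, which is Lebesgue negligible. For fixed $t>0$, a.s.\ $H_t>0$. By \cite[Theorem 1.4.4]{dlg02}, $H$ is locally H\"older continuous of any order less than $1-1/\alpha$.

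The exploration process $\rho$ and its dual $\eta$ are given, for all $t\geq0$, by
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho_t(dr)&=\beta\ind_{[0,H_t]}(r)\,dr+\sum_{t_i\leq t<t_i'}\big(\Delta_i-\nu_i([0,t])\big)\,\delta_{H_{t_i}}(dr),\\
\eta_t(dr)&=\beta\ind_{[0,H_t]}(r)\,dr+\sum_{t_i\leq t<t_i'}\nu_i([0,t])\,\delta_{H_{t_i}}(dr).
\end{aligned}
\end{equation}
The process $\rho$ is c\`adl\`ag for the total variation norm, and $\rho_t$ has mass $X_t-I_t$. When it is non-zero, its support is $[0,H_t]$.

Let $(U^1,U^2)$ be the subordinator with drift $(\beta,\beta)$ which makes jumps $(vr,(1-v)r)$ at rate $r\,\pi(dr)\ind_{(0,1)}(v)\,dv$. Its Laplace exponent is
\begin{equation}\label{eq:Phi}
\Phi(\lambda,\lambda')=\frac{\psi(\lambda)-\psi(\lambda')}{\lambda-\lambda'}-\alpha_0 .
\end{equation}
By \cite[Section 3.1]{dlg02}, the processes $(\rho_t,\eta_t)$ and $(\eta_{(\sigma-t)-},\rho_{(\sigma-t)-})$ have the same distribution under $\N$ and, for measurable $F\geq0$,
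\begin{equation}\label{eq:spine}
\N\Big[\int_0^\sigma F(\rho_t,\eta_t)\,dt\Big]=\int_0^\infty e^{-\alpha_0a}\,\E\big[F(\ind_{[0,a]}dU^1,\ind_{[0,a]}dU^2)\big]\,da .
\end{equation}

We shall also use the classification of the points of the L\'evy tree, see Theorems 4.6 and 4.7 of \cite{dlg05} and their proofs. It says that $\N$-a.e.\ each set $\supp\nu_i$ is an equivalence class of the relation $\{d_H=0\}$, and that all other classes are finite. In particular $H\geq H_{t_i}=H_{t_i'}$ on $[t_i,t_i']$.

\subsection{The snake}

The snake $W$ is the continuous path-valued process for which $W_t=(W_t(r),\,r\leq H_t)$ lists the labels of the ancestors of $t$, see \cite[Chapter 4]{dlg02}. Given $H$, each $W_t$ is a Brownian path started from $0$. The paths $W_s$ and $W_t$ agree up to height $\min_{[s,t]}H$, and $Z_t=W_t(H_t)$. By Kolmogorov's criterion, applied given $H$, the process $Z$ is locally H\"older continuous of any order less than $(\alpha-1)/(2\alpha)$. Let $(\cf_t)$ be the usual augmentation of the filtration of $(X,W)$.

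The Markov property at a fixed time $s$ reads as follows. Let $X^{(s)}_t=X_{s+t}-X_s$. Let $W^{(s)}_t$ be the part of $W_{s+t}$ above height $\min_{[s,s+t]}H$, translated so as to start from $0$. Then $(X^{(s)},W^{(s)})$ is a copy of $(X,W)$, independent of $\cf_s$. We use the superscript $(s)$ for all its functionals. The measure $\rho_{s+t}$ is obtained by erasing a mass $-I^{(s)}_t$ from the top of $\rho_s$ and stacking $\rho^{(s)}_t$ on what is left. Let $y_s(a)$ be the value of $W_s$ at the top of $\rho_s$ after a mass $a$ has been erased, with $y_s(a)=0$ if nothing is left. Then
\begin{equation}\label{eq:markov}
Z_{s+t}=y_s(-I^{(s)}_t)+Z^{(s)}_t .
\end{equation}

The excursions of $(X-I,W)$, indexed by $-I$, form a Poisson point process with intensity $\N$. So a property which holds $\P$-a.s.\ for all excursions holds $\N$-a.e.

\subsection{Notations for the geodesic tree}\label{sec:tree}

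Let $p:[0,\sigma]\to\cg$ be the projection. We write $|b|$ for the distance from $\partial$ to $b\in\cg$, so that $|p(s)|=Z_s-\min Z$. We write $b\wedge b'$ for the most recent common ancestor of $b$ and $b'$, and $\cg_a$ for the set of descendants of $a$, including $a$.

If $0$ and $\sigma$ are identified, then $p^{-1}(\cg_a)$ is an arc of the resulting circle. The sets $\cg_a$ are nested or disjoint, $\cg_\partial=\cg$, and countably many of them separate the points of $\cg$. Thus a finite Borel measure on $\cg$ is characterized by its values on these sets.

Finally, let $A$ and $B$ be Borel functions of the snake with values in Polish spaces. Suppose that, on a set of full measure, $B$ is constant on the level sets of $A$. Then $B$ is a.e.\ equal to a Borel function of $A$. Indeed, the law of $(A,B)$ is carried by a Borel set on which the first projection is injective, and the Lusin-Souslin theorem \cite[Corollary 15.2]{ke} applies. For the measurability of $\cs$ as a function of the snake, see \cite[Section 2]{ajkm}.

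\section{Proofs}\label{sec:proofs}

The following It\^o formula is proved in Section \ref{sec:app}. For the Brownian snake, formulas of this type are due to Dhersin and Serlet \cite{ds}.

\begin{lem}\label{lem:ito}
Let $g$ be smooth with compact support. Then $\P$-a.s., for all $t\geq0$,
\[
\int\rho_t(dr)\,g(W_t(r))+g(0)I_t=\int_0^tg(Z_u)\,dX_u+\frac12\int_0^tg''(Z_u)\,du .
\]
\end{lem}

\subsection{Proof of Theorem \ref{theo:labels}}

We use four steps, and we work under $\P$ until the end of the third. We first separate the contribution of the large nodes to the left-hand side of \eqref{eq:nodes}. We then bound the remainder uniformly in space and time, choose the sequence $(\eps_n)$, and finally recover $H$.

\medskip
In the \textbf{first step}, we check that the labels of the nodes are distinct and we decompose the integral. For $u<v$, a.s.\ $d_H(u,v)\geq H^{(u)}_{v-u}>0$, and so $Z_u\neq Z_v$. By Fubini's theorem,
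\begin{equation}\label{eq:diffuse}
\int_0^\infty\!\!\int_0^\infty\ind_{\{Z_u=Z_v\}}\,du\,dv=0\qquad\text{a.s.}
\end{equation}
Hence the occupation measure of $Z$ has no atom. As $Z$ is predictable, the compensation formula gives, for any finite stopping time $S$ and $\delta>0$,
\[
\E\Big[\sum_j\ind_{\{t_j>S,\ \Delta_j>\delta,\ x_j=Z_S\}}\Big]=\pi((\delta,\infty))\,\E\Big[\int_S^\infty\ind_{\{Z_u=Z_S\}}\,du\Big]=0 .
\]
Taking for $S$ the time $0$ and the jump times, we see that a.s.\ the $x_i$ are distinct and non-zero.

For $\delta\in(0,1]$, write
\[
X_t=M^\delta_t+\sum_{t_i\leq t,\ \Delta_i>\delta}\Delta_i-b_\delta t,\qquad b_\delta=\alpha_0+\int_{(\delta,\infty)}r\,\pi(dr),
\]
where the martingale $M^\delta$ consists of the Brownian part and the compensated jumps of size at most $\delta$. Let $g=\varphi((\cdot-x)/\eps)$ and
\[
A_\eps(x,t)=-\frac12\int_0^tg''(Z_u)\,du .
\]
For $t_i\leq t<t_i'$, we have $W_t(H_{t_i})=x_i$. Lemma \ref{lem:ito} and \eqref{eq:rho} therefore give
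\begin{equation}\label{eq:dec}
A_\eps(x,t)=\sum_{\Delta_i>\delta}g(x_i)\,\nu_i([0,t])-g(0)I_t+E_1-E_2-E_3,
\end{equation}
where
\begin{gather*}
E_1=\int_0^tg(Z_u)\,dM^\delta_u,\qquad E_2=b_\delta\int_0^tg(Z_u)\,du,\\
E_3=\beta\int_0^{H_t}g(W_t(r))\,dr+\sum_{t_i\leq t,\ \Delta_i\leq\delta}g(x_i)\big(\Delta_i-\nu_i([0,t])\big).
\end{gather*}

All the terms of \eqref{eq:dec} other than $E_1$ are defined path by path. They are smooth and compactly supported in $x$. We use \eqref{eq:dec} to choose a version $E_1^\varphi(x,t)$ of $E_1$ for all $x$ at once. Define $E_1^{\varphi'}$ in the same way from $\varphi'$. Then $\partial_xE_1^\varphi=-\eps^{-1}E_1^{\varphi'}$ and, for each $x$, both processes are a.s.\ equal to the corresponding stochastic integrals.

\medskip
In the \textbf{second step}, we prove that, for all $T,c>0$,
\begin{equation}\label{eq:err}
\lim_{\delta\to0}\ \limsup_{\eps\to0}\ \P\Big(\sup_{x\in\R,\ t\leq T}\big(|E_1|+E_2+E_3\big)>c\Big)=0 .
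\end{equation}

For fixed $\delta$, the term $E_2$ goes to $0$ with $\eps$, uniformly in $x$ and $t\leq T$, because the occupation measure of $Z$ on $[0,T]$ is finite and has no atom.

The integral in $E_3$ also goes to $0$ uniformly. Indeed, this is true uniformly in $x$ for each rational $t$, since $W_t$ is a Brownian path. Moreover, for any $h>0$, the continuity of $H$ provides finitely many rational times $q$ such that each $W_t$, $t\leq T$, agrees with one of the $W_q$ up to height $(H_t-h)^+$.

The sum in $E_3$ is bounded by
\[
\sum_{t_i\leq t,\ \Delta_i\leq\delta}\big(\Delta_i-\nu_i([0,t])\big)=X_t-I_t-\beta H_t-\sum_{t_i\leq t,\ \Delta_i>\delta}\big(\Delta_i-\nu_i([0,t])\big).
\]
The right-hand side is c\`adl\`ag in $t$ with non-negative jumps, hence upper semi-continuous. The left-hand side decreases to $0$ with $\delta$, for every $t$. By Dini's theorem, the convergence is uniform on $[0,T]$.

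It remains to bound $E_1$. Any $C^1$ function $f$ with compact support satisfies
\[
\sup f^4\leq4\int|f|^3|f'|\leq3\eps^{-1}\int f^4+\eps^3\int(f')^4 .
\]
Consequently,
\begin{equation}\label{eq:sob}
\sup_{x,\ t\leq T}|E_1^\varphi(x,t)|^4\leq3\sum_{\chi\in\{\varphi,\varphi'\}}\frac1\eps\int_\R\sup_{t\leq T}|E_1^\chi(x,t)|^4\,dx .
\end{equation}
Set $h_u=\chi((Z_u-x)/\eps)$. The Burkholder and Kunita inequalities, see \cite[Section 4.4]{ap}, give
\[
\E\Big[\sup_{t\leq T}|E_1^\chi(x,t)|^4\Big]\leq C\,\E\Big[\Big(\int_0^Th_u^2\,du\Big)^2\Big]+C\int_{(0,\delta]}r^4\pi(dr)\ \E\Big[\int_0^Th_u^4\,du\Big],
\]
where $C$ depends only on $\psi$. Integrating in $x$, we bound the expectation of \eqref{eq:sob} by
\[
C'\int_0^T\!\!\int_0^T\P(|Z_u-Z_v|\leq2\eps)\,du\,dv+C'T\int_{(0,\delta]}r^4\pi(dr),
\]
where $C'$ depends only on $\psi$ and $\varphi$. The first term vanishes as $\eps\to0$ by \eqref{eq:diffuse}, and the second as $\delta\to0$. This proves \eqref{eq:err}.

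\medskip
In the \textbf{third step}, we obtain \eqref{eq:nodes}. By \eqref{eq:err} and the first step, we can choose $\delta_n\leq1/n$, and then $\eps_n\leq1/n$, so that the following two properties hold with probability at least $1-2^{-n}$, for $(\delta,\eps)=(\delta_n,\eps_n)$.
\begin{itemize}
\item We have $|E_1|+E_2+E_3\leq1/n$ for all $x\in\R$ and $t\leq n$.
\item The point $0$ and the labels $x_i$ with $t_i\leq n$ and $\Delta_i>\delta_n$ are at mutual distances larger than $2\eps_n$.
\end{itemize}
By the Borel-Cantelli lemma, a.s.\ they hold for all large $n$.

On this event, fix any $x$ and $t$. For large $n$, at most one of the terms $g(x_i)\nu_i([0,t])$ and $-g(0)I_t$ in \eqref{eq:dec} is non-zero. If $x=x_i$, it is eventually equal to $\nu_i([0,t])$. If $x=0$, it is equal to $-I_t$. Otherwise it goes to $0$: for each $\delta>0$, the finitely many nodes with $t_i\leq t$ and $\Delta_i>\delta$ have labels at positive distance from $x$. So a.s., for all $x$ and $t$,
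\[
\lim_{n\to\infty}A_{\eps_n}(x,t)=\sum_i\ind_{\{x_i=x\}}\nu_i([0,t])-\ind_{\{x=0\}}I_t .
\]
Take the increment between two times of the same excursion of $X-I$. As $I$ is constant on the excursion, we get \eqref{eq:nodes}, $\N$-a.e.

\medskip
In the \textbf{fourth step}, we recover $H$. Let $t$ be different from all the $t_i$. The nodes with $t_i<t<t_i'$ have distinct heights, since their labels $W_t(H_{t_i})$ are distinct. Thus the atoms of $\rho_t+\eta_t$ are the measures $\Delta_i\delta_{H_{t_i}}$ for these nodes.

The jumps of $U^1+U^2$ form a Poisson point process with intensity $da\ r\,\pi(dr)$, and the measure $r\,\pi(dr)$ is infinite by \eqref{eq:hyp}. We apply \eqref{eq:spine} and the law of large numbers for Poisson processes. We get that $\N$-a.e., for Lebesgue almost every $t$, formula \eqref{eq:height} holds and
\begin{equation}\label{eq:dense}
\{H_{t_i};\ t_i<t<t_i'\}\ \text{ is dense in }[0,H_t].
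\end{equation}

By \eqref{eq:nodes}, and since the $x_i$ are distinct, $Z$ determines the collection of measures $\nu_i$. It therefore determines the triples $(\Delta_i,t_i,t_i')$. By \eqref{eq:height}, it determines $H$ almost everywhere, and then everywhere by continuity. The measurability statement follows from Section \ref{sec:tree}. \qed

\subsection{Proof of Theorem \ref{theo:sphere}}

We work on the set of full measure where the conclusions of Theorem \ref{theo:labels}, property \eqref{eq:dense} and the classification of points hold. We give a description of $\cs$ which only involves $(\cg,d_Z,\partial,m)$.

For $y\in\R$, let $\bar\nu_y$ be the image by $p$ of $\sum_i\ind_{\{x_i=y+\min Z\}}\nu_i$. The set $p^{-1}(\cg_a)$ is the union of at most two intervals. So \eqref{eq:nodes} gives, for all $a\in\cg$ and $y\in\R$,
\[
\bar\nu_y(\cg_a)=\lim_{n\to\infty}\ -\frac1{2\eps_n^2}\int_{\cg_a}\varphi''\Big(\frac{|b|-y}{\eps_n}\Big)\,m(db).
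\]
These values characterize $\bar\nu_y$. Hence an isometry which preserves the root and the measure also preserves each $\bar\nu_y$. It then preserves the collection of supports of the non-zero $\bar\nu_y$. Since the $x_i$ are distinct, these supports are the sets $K_i=p(\supp\nu_i)$.

Let $D'$ be the largest pseudo-distance on $\cg$ which is bounded by $d_Z$ and vanishes on every $K_i\times K_i$. It is preserved by the isometry, so it is enough to show that $D'=D$. We view $D'$ as a pseudo-distance on $[0,\sigma]$. It is continuous, because $D'\leq d_Z$.

Each $\supp\nu_i$ is a class of $\{d_H=0\}$, so $D\leq D'$. For the reverse inequality, we have to show that $D'$ vanishes on every class of $\{d_H=0\}$. This holds by definition for the classes $\supp\nu_i$. The other classes are finite, so it suffices to consider two consecutive points $s<t$ of such a class. Then $H_s=H_t$ and $H>H_s$ on $(s,t)$.

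Pick $u\in(s,t)$ for which \eqref{eq:dense} holds. There are nodes $i_k$ with $t_{i_k}<u<t_{i_k}'$ whose heights decrease strictly to $H_s$. We have $H\geq H_{t_{i_k}}>H_s$ on $[t_{i_k},t_{i_k}']$, so this interval is contained in $(s,t)$. The value of $H$ at its two endpoints tends to $H_s$, and this forces $t_{i_k}\to s$ and $t_{i_k}'\to t$. Since $D'(t_{i_k},t_{i_k}')=0$, we conclude that $D'(s,t)=0$. \qed

\subsection{Proof of Theorem \ref{theo:stable}}

We recover $m$ by counting small subtrees. Let $\kappa=2\alpha/(\alpha-1)$. Under $\P$, the process $Z$ is self-similar with index $1/\kappa$, and locally H\"older continuous of any smaller order.

An $\eps$-peak of a continuous function $f$ is an interval $[u,v]$ such that $\max_{[u,v]}f\geq\eps+\max(f(u),f(v))$. Let $V_\eps(f,J)$ be the maximal number of $\eps$-peaks with disjoint interiors contained in the interval $J$. If $J$ is cut into two intervals $J_1$ and $J_2$, then
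\begin{equation}\label{eq:add}
0\leq V_\eps(f,J)-V_\eps(f,J_1)-V_\eps(f,J_2)\leq1 .
\end{equation}

\begin{lem}\label{lem:count}
There are deterministic numbers $v_\eps$, tending to $\infty$ as $\eps\to0$, such that $V_\eps(Z,[0,t])/v_\eps\to t$ in $\P$-probability for every $t>0$.
\end{lem}

\begin{proof}
Let $\delta=\eps^{\kappa+1/3}$ and $n=\lfloor t/\eps\rfloor$. For $k<n$, let $Z^k$ be the restriction of $Z^{(k\eps)}$ to $[0,\eps]$, and let $F_k$ be the zero set of $H^{(k\eps)}$ in $[0,\eps]$. The pairs $(Z^k,F_k)$ are independent and identically distributed. The process $Z^k$ vanishes on $F_k$. By \eqref{eq:markov}, it has the same increments as $Z_{k\eps+\cdot}$ on any interval whose interior avoids $F_k$.

By H\"older continuity, with probability tending to $1$, the oscillation of $Z$ is less than $\eps/2$ on every subinterval of $[0,t]$ of length $\delta$. The oscillation of $Z^k$ on an interval of length $\delta$ is then less than $\eps$, as one sees by using the first and last points of $F_k$ in this interval. On this event, all $\eps$-peaks of $Z$ in $[0,t]$ and of the $Z^k$ are longer than $\delta$. In particular,
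\[
V_\eps(Z^k,[0,\eps])=\xi_k,\qquad\text{where}\quad\xi_k=\min\big(V_\eps(Z^k,[0,\eps]),\ \eps/\delta\big).
\]

Divide $[0,\eps]$ into cells of length $\delta$, the last one possibly shorter, and let $c_k$ be the number of cells which meet $F_k$. A cell meets at most two peaks of a family with disjoint interiors. The peaks which avoid $F_k$ are the same for $Z^k$ and for $Z_{k\eps+\cdot}$. Using \eqref{eq:add}, we get on the same event
\begin{equation}\label{eq:comp}
\Big|V_\eps(Z,[0,t])-\sum_{k<n}\xi_k\Big|\leq\frac t\eps+\frac\eps\delta+2\sum_{k<n}c_k .
\end{equation}

The set $F_k$ is the trace on $[0,\eps]$ of the closed range of a stable subordinator of index $1/\alpha$. Once this subordinator enters a cell, it spends an expected time at least $c\,\delta^{1/\alpha}$ in this cell and the next one. Its expected time in $[0,3\eps]$ is $c\,(3\eps)^{1/\alpha}$. Hence
\[
\E[c_k]\leq C(\eps/\delta)^{1/\alpha}\leq C\eps^{-\kappa/\alpha}=C\eps^{2-\kappa}.
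\]
So the right-hand side of \eqref{eq:comp} has expectation $o(\eps^{-\kappa})$. Moreover, the variance of $\sum_{k<n}\xi_k$ is at most $t\eps/\delta^2=t\eps^{1/3-2\kappa}=o(\eps^{-2\kappa})$.

Set $v_\eps=\E[\xi_0]/\eps$. It only remains to show that $v_\eps\geq c\,\eps^{-\kappa}$ for some $c>0$ and small $\eps$. Consider $\lfloor\eps^{1-\kappa}\rfloor$ consecutive subintervals of $[0,\eps]$ of length $\eps^\kappa$. Call $[s,s+\eps^\kappa]$ good if $H^{(s)}$ completes, before time $\eps^\kappa$, an excursion during which $Z^{(s)}$ reaches $\eps$. A good interval contains an $\eps$-peak of $Z$. The intervals are good independently, with a positive probability which does not depend on $\eps$, by scaling. Since $\eps^{1-\kappa}\leq\eps/\delta$, the variable $\xi_0$ is at least the number of good intervals. This gives the bound.
\end{proof}

Along a deterministic sequence of values of $\eps$, the convergence in Lemma \ref{lem:count} holds a.s.\ for all rational $t$, and then for all $t$ by monotonicity. By \eqref{eq:add}, we deduce that $\N$-a.e., along this sequence, $V_\eps(Z,J)/v_\eps$ converges to the length of $J$ for every arc $J$ of the time circle.

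For $a\in\cg$, let $n_\eps(a)$ be the largest $k$ for which there exist $b_1,\ldots,b_k\in\cg_a$ with
\[
|b_j|\geq\eps+|a|\qquad\text{and}\qquad|b_j|\geq\eps+|b_j\wedge b_l|\quad\text{for all }l\neq j .
\]
This number depends only on the rooted metric space $\cg$. We claim that $n_\eps(a)=V_\eps(Z,J)$ for $J=p^{-1}(\cg_a)$, the circle being cut at a minimum of $Z$. Indeed, $Z-\min Z$ equals $|a|$ at both ends of $J$, and its minimum between two times of $J$ is the height of their most recent common ancestor. So the summits of a family of peaks are admissible points $b_j$. Conversely, given admissible points, choose a preimage of each, and cut $J$ at a minimum of $Z$ between any two consecutive preimages. This produces $k$ peaks.

We obtain $m(\cg_a)=\lim n_\eps(a)/v_\eps$ for all $a\in\cg$. Hence, on a set of full $\N$-measure, every isometry which preserves the root also preserves the measure, and Theorem \ref{theo:sphere} applies.

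A set of full $\N$-measure has full measure under $\N(\,\cdot\mid\sigma=r)$ for almost every $r$. Fixing such an $r$ and rescaling gives all the statements under $\N_1$. The last assertion follows from Section \ref{sec:tree}. \qed

\section{Uniform quadrangulations}\label{sec:quad}

Let $\tau_n$ be a uniform plane tree with $n$ edges. Its root has label $0$, and the label increments along its edges are independent and uniform in $\{-1,0,1\}$. For $0\leq k\leq2n$, let $C_k$ and $\Lambda_k$ be the height and the label of the $k$-th vertex in contour order. The Cori-Vauquelin-Schaeffer bijection turns this tree into a uniform pointed quadrangulation with $n$ faces. Let $d_n(j,k)$ be the distance in this map between the $j$-th and $k$-th vertices of the contour. The sequence $\Lambda$ codes the tree of simple geodesics from the corners to the distinguished vertex, see \cite{mm}. It is the discrete analogue of $Z$.

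\begin{prop}\label{prop:quad}
Let $(C,\Lambda,d_n)$ and $(C',\Lambda,d_n')$ be two copies of the model which have the same sequence $\Lambda$ and are independent given $\Lambda$. Then, in probability as $n\to\infty$,
\[
n^{-1/2}\max_k|C_k-C_k'|\to0\qquad\text{and}\qquad n^{-1/4}\max_{j,k}|d_n(j,k)-d_n'(j,k)|\to0 .
\]
\end{prop}

\begin{proof}
The Cayley graph of the group $\langle\mathsf a,\mathsf b\mid\mathsf b^2=1\rangle$ is the $3$-regular tree. Replace each increment $1$, $-1$ or $0$ of $\Lambda$ by $\mathsf a$, $\mathsf a^{-1}$ or $\mathsf b$ respectively. Let $\ell_k$ be the word length of the product of the first $k$ letters. It is a function of $\Lambda$.

The two traversals of an edge of $\tau_n$ give inverse letters. So the product reduces to the product along the ancestral line of the $k$-th vertex. Given $\tau_n$, the variable $\ell_k$ is therefore distributed as the distance from the origin of a simple random walk on the $3$-regular tree at time $C_k$. At time $j$, this distance is the sum of $j/3$, of a martingale with bounded increments, and of $2/3$ times the number of earlier visits to the origin. The last number has a geometric tail.

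By Azuma's inequality and a union bound, there is a constant $K$ such that, with probability tending to $1$,
\[
|3\ell_k-C_k|\leq K\big(\sqrt{C_k\log n}+\log n\big)\qquad\text{for all }k .
\]
The same holds for $C'$. As $n^{-1/2}\max C$ is tight, the first convergence follows.

By \cite{lg13,mi}, the rescaled triple $(C,\Lambda,d_n)$ converges in distribution, for the uniform norm, to $(H,Z,D)$. Here $H$ is a normalized Brownian excursion and $D$ is the function of $(H,Z)$ defined in the introduction. In any joint subsequential limit of the two copies, we have $Z=Z'$ and $H=H'$, and so $D=D'$. This gives the second convergence.
\end{proof}

\begin{rem}
This proof needs the zero increments, without which the group would be $\mathbb Z$. In the stable case, Theorem \ref{theo:stable} requires no such feature. Take any labelled trees whose rescaled height and label processes converge to the stable snake, as in \cite{ma}. In a joint subsequential limit of two copies with the same label sequence, both heights are the same function of $Z$. So the two rescaled height processes are uniformly close, with probability tending to $1$.
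\end{rem}

\section{Appendix}\label{sec:app}

We prove Lemma \ref{lem:ito}. Let $Y_t$ be the left-hand side of the formula, and set $Lg=\frac12g''-\alpha_0g$. The Markov property gives, for $s,t\geq0$,
\begin{equation}\label{eq:incr}
Y_{s+t}-Y_s=-\int_0^{-I^{(s)}_t}g(y_s(a))\,da+\int\rho^{(s)}_t(dr)\,g\big(y_s(-I^{(s)}_t)+W^{(s)}_t(r)\big).
\end{equation}

\begin{lem}\label{lem:mart}
The process $N_t=Y_t-\int_0^tLg(Z_u)\,du$ is a martingale.
\end{lem}

\begin{proof}
Fix $q>0$ and set $\gamma=\psi^{-1}(q)$ and $\theta=q/\gamma$. Let $R=\int_0^\infty e^{-\theta r}P_r\,dr$, where $(P_r)$ is the Brownian semigroup.

Under $\N$, on $\{t<\sigma\}$, the conditional expectation of $e^{-q(\sigma-t)}$ given $\cf_t$ is $e^{-\gamma\langle\rho_t,1\rangle}$. We combine this with time reversal, \eqref{eq:spine} and the symmetry of $(U^1,U^2)$, and get
\[
\N\Big[\int_0^\sigma e^{-qt}F(\rho_t)\,dt\Big]=\int_0^\infty e^{-\alpha_0a}\,\E\big[e^{-\gamma U^2_a}F(\ind_{[0,a]}dU^1)\big]\,da .
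\]
From \eqref{eq:Phi}, we have $\Phi(0,\gamma)=\theta-\alpha_0$ and $\partial_\lambda\Phi(0,\gamma)=(\theta-\alpha_0)/\gamma$. Since $W_t$ is a Brownian path given $H$, we obtain, for bounded $f$ and $x\in\R$,
\begin{align*}
\N\Big[\int_0^\sigma e^{-qt}f(x+Z_t)\,dt\Big]&=Rf(x),\\
\N\Big[\int_0^\sigma e^{-qt}\int\rho_t(dr)f(x+W_t(r))\,dt\Big]
&=\frac{\theta-\alpha_0}{\gamma}\int_0^\infty e^{-\theta a}\int_0^aP_rf(x)\,dr\,da\\
&=\frac{\theta-\alpha_0}q\,Rf(x).
\end{align*}

The first passage time of $X$ at $-a$ has Laplace transform $e^{-\gamma a}$ at $q$. We apply the excursion formula to \eqref{eq:incr} and \eqref{eq:markov}, and get
\begin{multline*}
\E\Big[\int_0^\infty e^{-qt}(N_{s+t}-N_s)\,dt\ \Big|\ \cf_s\Big]\\
=\frac1q\int_0^\infty e^{-\gamma a}\big(-g+(\theta-\alpha_0)Rg-RLg\big)(y_s(a))\,da .
\end{multline*}
This vanishes, because $R(\theta g-\frac12g'')=g$.

By \eqref{eq:incr}, we have $|Y_{s+t}-Y_s|\leq3\|g\|_\infty\sup_{[0,t]}|X^{(s)}|$. The expectation of this bound grows at most linearly in $t$. So, for $B\in\cf_s$, the function $t\mapsto\E[\ind_B(N_{s+t}-N_s)]$ is right-continuous and has zero Laplace transform. It is identically zero.
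\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ito}]
As $X_t+\alpha_0t$ is a martingale, Lemma \ref{lem:mart} shows that
\[
Q_t=Y_t-\int_0^tg(Z_u)\,dX_u-\frac12\int_0^tg''(Z_u)\,du
\]
is a local martingale, with $Q_0=0$. It is enough to show that its quadratic variation is zero.

Fix $T>0$ and $h\in(0,1)$, and let $\omega_h$ be the modulus of continuity at scale $h$ of $g(Z)$ on $[0,T+1]$. For $s\leq T$ and $t=h$, all the labels which appear in \eqref{eq:incr} are values of $Z$ on $[s,s+h]$. Moreover $X^{(s)}_h=\langle\rho^{(s)}_h,1\rangle+I^{(s)}_h$. Therefore
\[
|Q_{s+h}-Q_s|\leq3\omega_h\sup_{[0,h]}|X^{(s)}|+\Big|\int_s^{s+h}\big(g(Z_u)-g(Z_s)\big)\,dX_u\Big|+\frac h2\|g''\|_\infty .
\]
We sum the squares over $s\in\{0,h,2h,\ldots\}\cap[0,T]$. Write $X$ as the sum of the square-integrable martingale $M^1$ and of a process with finite variation.

By Doob's inequality, $\sum_s\sup_{[0,h]}|X^{(s)}|^2$ stays bounded in probability as $h\to0$, while $\omega_h\to0$. For the stochastic integrals, the contribution of $M^1$ goes to $0$ in $L^1$, by the isometry formula and dominated convergence. The contribution of the other part is at most $\omega_h^2$ times the square of its total variation on $[0,T+1]$. The last term contributes $O(h)$. Hence $\sum_s(Q_{s+h}-Q_s)^2\to0$ in probability, and $Q=0$.
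\end{proof}

\end{document}
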